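# Lifetime-limited measurement of a Rydberg superatom via a collective spin-wave pointer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-shot measurements of Rydberg superatoms have reached fidelities of 92–95%. They require a Rydberg atom to survive while photons are collected one by one, so their error grows as the detection efficiency $\eta$ falls. Here we show theoretically that this dependence can be removed. A two-tone pulse writes the qubit into the sign of a ground-state spin wave, at the highest speed allowed by the single-atom Rabi frequency $\Omega$. In the ideal-blockade model with a strong collective drive, the error is at most 0.13% after 0.8 μs for $\eta=0.4$, $\Omega=2\pi\times2.5$ MHz and a Rydberg lifetime $1/\gamma=80$ μs. This is about ten times below an ideal photon burst with the same parameters. The spin wave can also be probed repeatedly without being harmed by Rydberg decay. We use this to prove that the optimal error lies between $\gamma/24\Omega$ and $\pi\gamma/4\Omega$ for every $\eta>0$, provided $\gamma\le10^{-3}\Omega$.

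---

A node of a quantum network [1] must exchange photons efficiently, and it must return an answer whenever its qubit is measured. A blockaded ensemble, or superatom [2], meets the first requirement through collective emission. The second is harder, because the reservoir atoms that give the strong optical coupling also obstruct single-atom fluorescence detection. Yang *et al.* [3] addressed this with a photon burst, in which one qubit state blocks repeated excitation and retrieval of the other. They obtained a fidelity of 93.2% in 4.8 μs. Measurements based on blockaded transmission have reached 92% [4] and 95% [5], the latter being the best superatom value known to us. In all three, the signal grows linearly in time, and decay of the blocking atom sets an error floor.

Faster amplification has mainly been studied for single atoms, whose state can be copied to several ancillas [6–8]. Vaknin *et al.* [9] use a ladder of Bose-enhanced π pulses and simulate an error of $10^{-3}$ in 6 μs. Srakaew *et al.* [10] imprint a phase on dressed lattice atoms and report a Bayesian assignment fidelity of $99.81^{+0.17}_{-1.47}$%. Both schemes end with fluorescence detection of ancilla atoms. Other ingredients come from cavity QED, where the dressed states of a strongly driven atom push a field in opposite directions [11,12]. Conditional displacements of this kind are used to read superconducting qubits [13,14]. A blockaded ensemble realizes the same Jaynes–Cummings model and has been proposed as a source of cat states [15,16]. We build on these ideas to determine how well a superatom can be measured through its own lossy optical interface.

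In this article we give two measurement schemes and a lower bound. The first scheme uses one pulse and one retrieval. Up to logarithms, it reduces the error from order $\gamma/\eta\Omega$ to order $\gamma/\sqrt\eta\,\Omega$. The second reaches $\pi\gamma/4\Omega$ for any nonzero efficiency, with no logarithm. The lower bound shows that this is optimal up to a constant. The work is analytical: every predicted number comes from a formula derived in the Supplemental Material, and no experiment or simulation is reported.

We consider $N$ atoms with a reservoir level $|g\rangle$, an initially empty ground level $|s\rangle$ and a Rydberg level $|r_1\rangle$. One tone drives $g\leftrightarrow r_1$, coupling the superatom states $|G\rangle$ and $|R\rangle$ with collective Rabi frequency $\Omega_N$. A second tone drives $s\leftrightarrow r_1$ with single-atom Rabi frequency $\Omega$ and relative phase $\vartheta$. For perfect blockade and large $N$,

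$$
H=\frac{\Omega_N}{2}\sigma_x+\frac{\Omega}{2}\left(e^{i\vartheta}a\,\sigma_++\text{h.c.}\right).\tag{1}
$$

Here $\sigma_+=|R\rangle\langle G|$, and $a=y-ix$ annihilates an excitation of the phase-matched $s$ spin wave. The quadratures obey $[x,y]=i/2$. The state $|R\rangle$ decays to $|G\rangle$ at rate $\gamma$, and excitations are retrieved and detected with total efficiency $\eta$.

Control pulses on the superatom are taken to be ideal and instantaneous. The $\{r_1,r_2\}$ qubit of Ref. [3] is mapped to $|\pm\rangle=(|G\rangle\pm|R\rangle)/\sqrt2$ by a collective π pulse, a microwave π pulse and a collective π/2 pulse. As in Ref. [3], the fidelity is $1-\varepsilon$, where $\varepsilon$ is the mean of the two assignment errors.

As a benchmark, consider an ideal photon burst with the same resources. Its excitation pulses are instantaneous, it has no dark counts, and each retrieval takes $\pi/\Omega$. With the best decision rule, and for $\gamma/\Omega\ll\eta\ll1$, its error is

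$$
\varepsilon_{\rm burst}\simeq\frac{\pi\gamma}{2\eta\Omega}\ln\frac{\eta\Omega}{\pi\gamma}.\tag{2}
$$

The burst empties the output mode after every photon and so gains nothing from stimulated emission.

Our first scheme lets the excitations accumulate. Both tones are applied for a time $t$ with $\vartheta=0$. In the strong-drive limit $\Omega_N/\Omega\to\infty$, the coupling averages to $(\Omega/2)\,y\,\sigma_x$. The states $|\pm\rangle$ therefore displace the spin wave to coherent states with $\langle x\rangle=\pm\alpha$, where $\alpha=\Omega t/4$. This displacement does not depend on the atom number. We then retrieve the spin wave once and record the sign of a homodyne measurement of $x$. Including Rydberg decay to all orders,

$$
\varepsilon\le Q\!\left(\frac{\sqrt\eta\,\Omega t}{2}\right)+\frac{\gamma t}{8},\tag{3}
$$

where $Q(z)$ is the probability that a standard normal variable exceeds $z$. The factor $1/8$ is a product of three halves. A dressed state is only half Rydberg, a decay reverses the motion only half of the time, and a reversal spoils the sign only in the first half of the pulse. With $\ell=\ln(\sqrt\eta\,\Omega/\gamma)>0$ and $t=\sqrt{8\ell/\eta}/\Omega$, Eq. (3) gives

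$$
\varepsilon\le\frac{\gamma}{\sqrt\eta\,\Omega}\left(\sqrt{\frac{\ell}{8}}+\frac{1}{\sqrt{4\pi\ell}}\right).\tag{4}
$$

No control of the superatom separates the two mean amplitudes faster. Equation (1) implies $|d\langle a\rangle/dt|=(\Omega/2)|\langle\sigma_-\rangle|\le\Omega/4$, so the separation is at most $\Omega t/2$. Our pulse attains this value when no decay occurs. After a common displacement, its two outcomes are the vacuum and a state with $n=4\alpha^2$ quanta on average, obtained in a time $2\sqrt n/\Omega$. The ladder of Ref. [9] needs $(\pi/\Omega)\sum_{k\le n}k^{-1/2}\simeq2\pi\sqrt n/\Omega$ for the same mean signal, even with instantaneous collective pulses. It is thus slower by a factor of π at large $n$.

Table I compares the pulse with the ideal burst. The first two rows use efficiencies and a lifetime based on Ref. [3]. The third uses a lifetime close to those in Ref. [9] and a Rabi frequency close to that of tweezer experiments [17]. The error falls by about an order of magnitude in each case.

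**Table I. Calculated errors and interaction times.** The last two columns refer to the strong-drive limit. The two-tone time excludes the final retrieval, during which Rydberg decay no longer matters.

| $\eta$ | $\Omega/2\pi$ | $1/\gamma$ | Ideal burst, Eq. (S1) | Two-tone pulse, Eq. (3) | $\pi\gamma/4\Omega$ |
|---|---|---|---|---|---|
| 0.22 | 2.5 MHz | 80 μs | 2.3% in 3.6 μs | ≤ 0.17% in 1.0 μs | 0.063% |
| 0.40 | 2.5 MHz | 80 μs | 1.2% in 2.0 μs | ≤ 0.13% in 0.8 μs | 0.063% |
| 0.40 | 5 MHz | 180 μs | 0.36% in 1.3 μs | ≤ 0.032% in 0.4 μs | 0.014% |

The error can also be bounded without the strong-drive limit. Let $\beta=\Omega_N/\Omega\ge\max(2,\alpha)$, $\alpha'=\beta\sin(\alpha/\beta)$ and $d=(1/4\beta^2+2/\beta^4)^{1/2}$. Then

$$
\varepsilon\le\left[\sqrt{Q(2\sqrt\eta\,\alpha')}+d+\sqrt{\frac32}\,\frac{\alpha}{\alpha'}\left(d+\frac{\sqrt6}{\beta^2}\right)+\frac{\gamma t}{4}\right]^2+\gamma t\left(\frac1{\sqrt2}+d+\frac{\gamma t}{4}\right)^2.\tag{5}
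$$

This bound is conservative. It counts every decay as a failure, so it also covers decay into $|s\rangle$ or into other Rydberg levels. For the second row of Table I, it guarantees a fidelity above 96.9% at $\Omega_N=2\pi\times25$ MHz and above 99.0% at $\Omega_N=2\pi\times60$ MHz.

Our second scheme removes the remaining dependence on $\eta$. It adapts repetitive readout [18], back-action-evading measurement [19] and ancilla-based quadrature detection [20,21]. For $\vartheta=\pi/2$, the averaged coupling is $(\Omega/2)\,x\,\sigma_x$, so the spin wave rotates the superatom by an angle proportional to $x$. Retrieving the superatom then gives a click with an $x$-dependent probability. The coupling, the retrieval and the Rydberg decay all commute with $x$. The cycle can therefore be repeated until $x$ is known to any accuracy.

We exploit this as follows:

1. A π pulse stores the qubit in the spin wave of a third ground level.
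2. A burst of probe cycles measures the initial value of $x$.
3. A second π pulse returns the qubit to the superatom.
4. A very short two-tone pulse shifts $x$ up or down.
5. Another burst measures $x$, and we report the sign of the change.

Only the two π pulses expose the qubit appreciably to decay, and the error can be brought down to $\pi\gamma/4\Omega$. This holds for any $\eta>0$ and any dark-count probability below one. The price is a larger number of cycles, and a stronger collective drive, as $\eta$ falls.

Finally, some exposure of this order is unavoidable. Consider any protocol that, during its first $0.6/\Omega$, couples the superatom to initially empty modes with Rabi frequency at most $\Omega$. In this interval we allow arbitrary superatom pulses, passive linear optics and displacements, but no feedback. Afterwards we allow anything, including a perfect measurement. Every such protocol obeys

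$$
\varepsilon\ge\frac{\gamma\,(1-\sqrt{2\varepsilon})^3}{6(2+\sqrt2)(\Omega+\gamma)}.\tag{6}
$$

The second scheme belongs to this class. For $\gamma\le10^{-3}\Omega$, the infimum $\varepsilon_{\rm opt}$ of the error over the class therefore satisfies

$$
\frac{1}{24}\,\frac{\gamma}{\Omega}\le\varepsilon_{\rm opt}\le\frac{\pi}{4}\,\frac{\gamma}{\Omega}\qquad\text{for every }\eta>0.\tag{7}
$$

These results hold within the stated model, and an experiment will face further errors. The finite-drive examples need a collective Rabi frequency 9 to 21 times that of Ref. [3], and hence a smaller cloud to preserve the blockade [22]. We have neglected intermediate-state scattering, atomic motion and laser noise. The comparison in Table I assumes equal $\Omega$, and the advantage narrows if the burst uses a faster retrieval transition.

Errors of the mapping pulses also add to $\varepsilon$. They would dominate at the 95.5% preparation efficiency of Ref. [3], but a variant avoids these pulses altogether. One retrieves $r_1$, leaves $r_2$ as an undriven blocker, applies the two tones and counts photons. For strong drive and no dark counts,

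$$
\varepsilon\le\tfrac12e^{-\eta(\Omega t/4)^2}+\tfrac58\gamma t,\tag{8}
$$

apart from decay during the initial retrieval. For the first row of Table I, this is 1.2% at $t=1.3$ μs.

In conclusion, a ground-state spin wave gives a superatom a measurement pointer inside its own ensemble. One two-tone pulse moves this pointer at the maximal speed, and repeated probing reads it with arbitrary precision through a lossy channel. Photon loss then determines how long the measurement takes, while the attainable error is set by $\gamma/\Omega$ alone. This may help in entanglement swapping and device-independent protocols, which need a reliable outcome in every trial.

## Supplemental Material

**Parameters.** Reference [3] detects 2.63 photons in 12 cycles, giving $\eta=0.22$. Its in-fiber efficiency of 44%, with an assumed detector efficiency of 90%, gives $\eta\approx0.40$. We assume the same retrieval efficiency for the $s$ spin wave. Each 0.4 μs cycle of that experiment leaves 0.23 μs after the excitation pulse, close to $\pi/\Omega$ for $\Omega=2\pi\times2.5$ MHz.

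The lifetime is our own estimate. The blocked state yields 0.08 photons in $T_0=4.8$ μs, of which 0.012 are noise. Setting $2.63\,\gamma T_0/2=0.068$ gives $1/\gamma\approx93$ μs. Alternatively, equating the excess false-click probability of 4.2% to $\gamma T_0[1-(1-e^{-2.63})/2.63]$ gives about 74 μs. We use 80 μs.

**Photon burst.** Let $\lambda=\pi\gamma/\Omega$ be the probability of losing the blocker in one cycle. After the first click, both inputs give identical statistics. If that click occurs in cycle $j$, the likelihood ratio of the blocked to the bright input is $\sum_{i=1}^{j-1}\lambda(1-\lambda)^{i-1}(1-\eta)^{-i}$. This increases with $j$, so the best rule asks whether a click occurred within the first $n$ cycles. To first order in $\lambda$,

$$
\varepsilon_{\rm burst}=\frac12\min_n\left\{(1-\eta)^n+\lambda\left[n-\frac{1-(1-\eta)^n}{\eta}\right]\right\}.\tag{S1}
$$

The minimum lies at $(1-\eta)^n\approx\lambda/(\eta+\lambda)$, which gives Eq. (2). Table I uses $n=18$, 10 and 13.

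**Strong-drive limit.** In the dressed basis,

$$
\sigma_-=\tfrac12\left(\sigma_x+|-\rangle\langle+|-|+\rangle\langle-|\right).
$$

In the frame rotating with $\Omega_N\sigma_x/2$, the last two terms oscillate at $\mp\Omega_N$. The generator of the master equation becomes $\mathcal L_0+\sum_{k=\pm1,\pm2}e^{ik\Omega_Nt}\mathcal L_k$. The Hamiltonian in $\mathcal L_0$ is $(\Omega/2)y\sigma_x$ for $\vartheta=0$ and $(\Omega/2)x\sigma_x$ for $\vartheta=\pi/2$. Its jump operators are $\sigma_x$, $|-\rangle\langle+|$ and $|+\rangle\langle-|$, each with rate $\gamma/4$.

Let $\Phi$ be the exact propagator and $\bar\rho$ the solution under $\mathcal L_0$. Then

$$
\rho(t)-\bar\rho(t)=\sum_{k\ne0}\int_0^t e^{ik\Omega_Nt'}\,\Phi(t,t')\,\mathcal L_k\bar\rho(t')\,dt'.
$$

Integration by parts gives a factor $1/\Omega_N$ times terms in which at most two operators $a$ or $a^\dagger$ act on $\bar\rho$. These have finite trace norm, because $\bar\rho$ arises from the vacuum by bounded displacements. Since $\Phi$ is a contraction, $\|\rho-\bar\rho\|_1=O(1/\Omega_N)$. The same argument applies to each outcome of any fixed finite sequence of pulses and retrievals.

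**Single two-tone pulse.** Under $\mathcal L_0$, the spin-wave operators $\rho_\pm=\langle\pm|\bar\rho|\pm\rangle$ obey the closed equations

$$
\dot\rho_\pm=\mp i\frac\Omega2[y,\rho_\pm]-\frac\gamma4(\rho_\pm-\rho_\mp).\tag{S2}
$$

Thus $x$ is shifted by $D=(\Omega/4)\int_0^tS(t')\,dt'$, where $S=\pm1$ flips at rate $\gamma/4$. For a given $D$, the homodyne result is Gaussian with mean $\sqrt\eta D$ and variance $1/4$. For the input $|+\rangle$, the error is therefore $\mathbb E\,Q(2\sqrt\eta D)$. The other input is symmetric.

With no flip, $D=\alpha$. With $k\ge1$ flips, $D$ is proportional to an alternating sum of $k+1$ exchangeable intervals. For odd $k$ this sum is symmetric about zero, and the error is $1/2$. For even $k$, condition on the last interval, which enters with a positive sign. The remaining sum is symmetric, so the error is at most $1/2$. Hence

$$
\varepsilon\le Q(2\sqrt\eta\,\alpha)+\tfrac12\left(1-e^{-\gamma t/4}\right),
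$$

which proves Eq. (3). Equation (4) follows from $Q(z)\le e^{-z^2/2}/(z\sqrt{2\pi})$.

In the blocker variant, the input $|G\rangle$ gives $D=\pm\alpha$ unless a flip occurs. It is missed with probability at most $e^{-\eta\alpha^2}+\gamma t/4$. The blocked input can give a click only after a decay, whose probability is at most $\gamma t$. The mean of these two bounds is Eq. (8).

**Finite collective drive.** First take $\gamma=0$ and the input $|+\rangle$. With $b=a+\beta$, Eq. (1) becomes $H=(\Omega/2)(b\sigma_++b^\dagger\sigma_-)$. The empty spin wave is the coherent state $|\beta\rangle=\sum_mc_m|m\rangle$ of $b$. In this part, $\mathbb E$ averages over the Poisson distribution $c_m^2$.

In the sector $\{|m,G\rangle,|m-1,R\rangle\}$, the initial amplitudes are $(c_m,c_{m-1})/\sqrt2$. The symmetric and antisymmetric parts acquire the phases $e^{\mp2i\alpha\sqrt m}$. Giving both parts the first phase defines

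$$
\Psi=\frac1{\sqrt2}\left(e^{-2i\alpha\sqrt{\hat m}}|\beta\rangle|G\rangle+e^{-2i\alpha\sqrt{\hat m+1}}|\beta\rangle|R\rangle\right),\qquad\hat m=b^\dagger b.
$$

The antisymmetric part has norm $|c_m-c_{m-1}|/2$, and $c_{m-1}=c_m\sqrt m/\beta$. The exact state $\psi$ therefore satisfies

$$
\|\psi-\Psi\|^2\le\sum_{m\ge1}(c_m-c_{m-1})^2\le2-2\,\mathbb E\sqrt{1+\zeta}\le d^2,\tag{S3}
$$

where $\zeta=m/\beta^2-1$. The last step uses $\beta\ge2$, the first four moments $0,\ \beta^{-2},\ \beta^{-4},\ 3\beta^{-4}+\beta^{-6}$ of $\zeta$, and

$$
\sqrt{1+\zeta}\ge1+\frac\zeta2-\frac{\zeta^2}8+\frac{\zeta^3}{16}-\frac{5\zeta^4}{16}.
$$

This inequality holds because the Taylor remainder is $-\frac5{32}\zeta^4\int_0^1(1-v)^3(1+v\zeta)^{-7/2}dv$, and the integral is at most 2 for $\zeta\ge-1$.

Next we bound $\nu=\|(b-\beta e^{-i\alpha/\beta})\Psi\|^2$. Put $w_j=\sqrt{m+j}+\sqrt{m+j+1}$ for $j=0,1$. The identity $b f(\hat m)|\beta\rangle=\beta f(\hat m+1)|\beta\rangle$ gives

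$$
\nu\le\alpha^2\max_j\mathbb E\,(2\beta/w_j-1)^2 .
$$

We use three estimates:

$$
\left|\frac{2\beta}{w_j}-\frac{\beta}{\sqrt{m+1}}\right|=\frac{\beta}{w_j^2\sqrt{m+1}}\le\frac{\beta}{(m+1)^{3/2}},
$$

$$
\mathbb E\left(\frac{\beta}{\sqrt{m+1}}-1\right)^2=\sum_{m\ge0}(c_{m+1}-c_m)^2\le d^2,
$$

$$
\mathbb E\,\frac1{(m+1)^3}\le\mathbb E\,\frac{6}{(m+1)(m+2)(m+3)}\le\frac6{\beta^6}.
$$

The triangle inequality then gives $\sqrt\nu\le\alpha(d+\sqrt6/\beta^2)$.

Model the loss by a beam splitter. The reference coherent state $|\beta e^{-i\alpha/\beta}\rangle$ gives the detected quadrature $x_{\rm d}$ the mean $x_0=\sqrt\eta\,\alpha'$. Let $\hat n$ count quanta of the detected mode relative to this reference, so that $\langle\hat n\rangle=\eta\nu$ in the state $\Psi$. The error projector $\Pi$ onto $x_{\rm d}<0$ obeys

$$
\Pi\le(x_{\rm d}-x_0)^2/x_0^2\le(\hat n+\tfrac12)/x_0^2 .
$$

Split $\Psi$ into its parts with $\hat n=0$ and $\hat n\ge1$. The first has a Gaussian tail, and on the second $\hat n+\frac12\le\frac32\hat n$. Therefore

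$$
\|\Pi\Psi\|\le\sqrt{Q(2x_0)}+\sqrt{3\nu/2}\,/\alpha'.\tag{S4}
$$

Now restore the decay. The no-jump state $\tilde\psi$ evolves under $H-i\gamma(1+\sigma_z)/4$, and Duhamel's formula gives $\|\tilde\psi-e^{-\gamma t/4}\psi\|\le\gamma t/4$. Thus $\|\Pi\tilde\psi\|\le\|\Pi\Psi\|+d+\gamma t/4$. Likewise, the Rydberg component of $\tilde\psi$ has norm at most $1/\sqrt2+d+\gamma t/4$ throughout the pulse. The probability of any jump is at most $\gamma t$ times the square of this norm. Adding it to $\|\Pi\tilde\psi\|^2$ proves Eq. (5). The input $|-\rangle$ follows by applying $\sigma_z$ and complex conjugation, which reverses $x$.

For $\beta=24$, $\alpha=\pi$, $\eta=0.4$ and $\gamma t=0.01$, the four terms in the square bracket are 0.0061, 0.0210, 0.0310 and 0.0025. The total error is below 0.91%. For $\beta=10$ it is below 3.1%.

**Repeated probing.** A probe cycle starts in $|G\rangle$. It consists of a π/2 rotation about $\sigma_x$, a pulse with $\vartheta=\pi/2$ and duration $T$, and a retrieval that resets the superatom. We take $\Omega_NT$ to be a multiple of $2\pi$.

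Under $\mathcal L_0$, each block $\langle x|\bar\rho|x\rangle$ evolves separately and keeps its trace. The superatom rotates by $\Omega Tx$, and its dressed-state coherence shrinks by $C=e^{-3\gamma T/4}$. With dark-count probability $q_0$, the cycles at fixed $x$ are independent trials with click probability

$$
q(x)=q_0+(1-q_0)\,\eta\,\frac{1+C\sin(\Omega Tx)}{2}.
$$

Choose a range $X$ and set $\Omega TX=\pi/3$. For $|x|\le X$, the slope of $q$ is at least $\kappa=(1-q_0)\eta C\Omega T/4>0$. We estimate $x$ by inverting $q$ on this range. By Hoeffding's inequality, after $K$ cycles the estimate misses by $\delta$ or more with probability at most $2e^{-2K\kappa^2\delta^2}$.

Each storage or return pulse is Eq. (1) with $\Omega_N=0$, applied to the second spin wave for a time $\pi/\Omega$. That spin wave is uncoupled at all other times. For $\gamma<2\Omega$, the transfer amplitude has modulus

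$$
A=e^{-\pi\gamma/4\Omega}\,\frac{\sin(\pi r/2)}{r}\ge e^{-\pi\gamma/4\Omega},\qquad r=\sqrt{1-\gamma^2/4\Omega^2}.
$$

Up to a known phase, the round trip is an amplitude-damping channel that multiplies $\langle\sigma_x\rangle$ by $A^2$. It exchanges $|+\rangle$ and $|-\rangle$ with probability $(1-A^2)/2\le\pi\gamma/4\Omega$.

Equation (S2) holds for any initial spin-wave state. The writing pulse therefore shifts $x$ by exactly $\pm\Omega t/4$, except with probability at most $\gamma t/4$. The sign of the shift is identified if both estimates miss by less than $\Omega t/8$. The initial $x$ is Gaussian with variance $1/4$, so both values lie in $[-X,X]$ except with probability at most $2Q(2X-\Omega t/2)$. Altogether,

$$
\varepsilon\le\frac{\pi\gamma}{4\Omega}+\frac{\gamma t}{4}+2Q\!\left(2X-\frac{\Omega t}{2}\right)+4e^{-K(\kappa\Omega t)^2/32}+O(1/\Omega_N).\tag{S5}
$$

Choose $t$ small, and then $X$, $K$ and $\Omega_N$ large, in that order. Every term after the first becomes arbitrarily small, which proves the upper bound in Eq. (7).

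**Lower bound.** Allow any number of Rydberg states $|R_j\rangle$, with jump operators $\sqrt\gamma L_j$ and $L_j=|G\rangle\langle R_j|$. The inputs, labelled $\pm$, are any two pure superatom states, and we may assume $\varepsilon\le1/2$.

Until $t_0=0.6/\Omega$, the Hamiltonian is $H_{\rm s}+H_{\rm b}+H_{\rm c}$, with arbitrary time dependence. Here $H_{\rm s}$ acts on the superatom, and $H_{\rm b}$ generates passive optics and displacements. The coupling is $H_{\rm c}=\sum_j(B_jL_j^\dagger+\text{h.c.})$, where each $B_j$ is a linear combination of annihilation operators. The restriction on the Rabi frequency means that $\|H_{\rm c}|\chi,{\rm vac}\rangle\|\le\Omega/2$ for every normalized $\chi$. A change of frame removes the displacements and only modifies $H_{\rm s}$. Measurements of the modes can be deferred to $t_0$, since there is no feedback before then.

Let $\psi_\pm(t)$ be the no-jump states. Let $\phi_\pm(t)$ be the inputs evolved under $H_{\rm s}$ alone, with the modes in vacuum. Duhamel's formula gives

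$$
\|\psi_\pm-\phi_\pm\|\le u,\qquad u=(\Omega+\gamma)t/2 .
$$

Let $M_\pm(t)\ge0$ be the operator whose expectation in a state at time $t$ is the probability of eventually answering $\mp$. Then $M_++M_-=1$. Conditioning on the first jump, the error for each input is

$$
\varepsilon_\pm=\big\|M_\pm^{1/2}\psi_\pm(t)\big\|^2+\gamma\int_0^tJ_\pm^2\,dt',\qquad J_\pm^2=\sum_j\big\|M_\pm^{1/2}L_j\psi_\pm\big\|^2,\tag{S6}
$$

for every $t\le t_0$. In particular, $\|M_\pm^{1/2}\phi_\pm\|\le\sqrt{\varepsilon_\pm}+u$.

Put $\xi_\pm=\|M_\pm^{1/2}|G,{\rm vac}\rangle\|$, so that $\xi_+^2+\xi_-^2=1$. Let $P_\pm$ be the Rydberg population of $\phi_\pm$. The component of $|G,{\rm vac}\rangle$ orthogonal to $\phi_\pm$ has norm $\sqrt{P_\pm}$, so

$$
\xi_\pm\le\sqrt{\varepsilon_\pm}+u+\sqrt{P_\pm}.
$$

Each $L_j\phi_\pm$ is proportional to $|G,{\rm vac}\rangle$, and $\sum_jL_j^\dagger L_j\le1$. Hence

$$
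J_\pm\ge\xi_\pm\sqrt{P_\pm}-u\ge\xi_\pm^2-\xi_\pm\left(\sqrt{\varepsilon_\pm}+u\right)-u .
$$

Summing over the two inputs and applying the Cauchy–Schwarz inequality gives

$$
J_++J_-\ge1-\sqrt{2\varepsilon}-(2+\sqrt2)\,u .
$$

The right side reaches zero before $t_0$. We insert $J_+^2+J_-^2\ge(J_++J_-)^2/2$ into Eq. (S6) and integrate up to that time:

$$
2\varepsilon\ge\frac{\gamma}{\Omega+\gamma}\,\frac{(1-\sqrt{2\varepsilon})^3}{3(2+\sqrt2)}.
$$

This is Eq. (6). If $\gamma\le10^{-3}\Omega$ and $\varepsilon\le\pi\gamma/4\Omega$, then $\sqrt{2\varepsilon}<0.04$, and Eq. (6) gives $\varepsilon>0.043\,\gamma/\Omega>\gamma/24\Omega$. This completes the proof of Eq. (7).
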